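# A short proof of the classification of hot spots for the heat equation with an inverse-square potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishige, Kabeya and Mukai classified the large-time behaviour of the maximum points of solutions of $u_t=\Delta u-V(|x|)u$, where $V$ is of inverse-square type. We give a short, self-contained proof. An elementary mean-value inequality on the half-line leads to one expansion of $\log u$, from which every case follows. No heat kernel bounds or barriers are needed, and polynomial decay of the data suffices. One uniqueness assertion in the original statement is false; we give a counterexample and prove a corrected version.

## 1. Introduction

### Setting

Let $N\ge2$ and $V\in C^1(0,\infty)$. Assume that, for some $\delta>0$ and $\lambda_1,\lambda_2\ge\lambda_*:=-(N-2)^2/4$,
$$
r^2V=\lambda_1+O(r^\delta)\quad(r\to0),\qquad r^2V=\lambda_2+O(r^{-\delta}),\quad r^3V'=O(1)\quad(r\to\infty).\tag{V}
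$$
Let $A^-(\lambda)\le A^+(\lambda)$ be the roots of $a(a+N-2)=\lambda$, and put $\omega_k=k(k+N-2)$. Let $U_k$ solve
$$
U_k''+\frac{N-1}rU_k'=\Big(V+\frac{\omega_k}{r^2}\Big)U_k,\qquad U_k\sim r^{A^+(\lambda_1+\omega_k)}\quad(r\to0).
$$
Put $A_k=\lim_{r\to\infty}rU_k'/U_k$, $U=U_0$ and $A=A_0$. We assume throughout that
$$
U>0,\qquad A>-N/2 .
$$
At infinity, $U\sim c_*r^A$, or possibly $U\sim c_*r^A\log r$ if $A=1-N/2$. Also $U_1\sim c_1r^{A_1}$. Here $c_*,c_1>0$ (see Section 3).

These are the hypotheses of [IKM]. Indeed, by [IKO, Theorem 1.1], $U>0$ whenever $-\Delta+V$ is nonnegative, with $A=A^+(\lambda_2)$ in the subcritical case and $A=A^-(\lambda_2)$ in the critical case. The logarithm occurs exactly in the subcritical case with $\lambda_2=\lambda_*$. We use that result only to match terminology.

Let $L$ be the Friedrichs extension of $-\Delta+V$ from $C_c^\infty(\mathbb R^N\setminus\{0\})$. Its form is $\int|\nabla(\phi/U)|^2U^2\,\mathrm dx$. Let $u=e^{-tL}\varphi$. This is the solution considered in [IKM], since the logarithmic cut-off of Section 2 shows that removing the origin does not change the form domain.

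The set of *hot spots* $H(t)$ is the set of maximum points of $u(\cdot,t)$, where $u(0,t)$ means the limit as $x\to0$, possibly $+\infty$. Write $x=r\theta$ with $|\theta|=1$, and define
$$
M=\int\varphi\,U\,\mathrm dx,\qquad \Xi=\int\varphi\,U_1\,\theta\,\mathrm dx,\qquad \Pi=\{r\ge0:U(r)=\sup U\},
$$
$$
F(r)=\int_0^r\frac{1}{s^{N-1}U(s)^2}\int_0^s\tau^{N-1}U(\tau)^2\,\mathrm d\tau\,\mathrm ds,\qquad S=-\frac{NM}{c_*^2}\,UF+\frac{|\Xi|}{c_1^2}\,U_1 .
$$
Fix a unit vector $e$ with $\Xi=|\Xi|e$.

**Theorem 1.** *Suppose that $\int\varphi^2(1+|x|)^q\,\mathrm dx<\infty$ for some $q>N+2A_2$, and that $M>0$. Then $H(t)\ne\emptyset$ for large $t$, and the following hold. Limits are taken as $t\to\infty$, uniformly for $x\in H(t)$. In parts 2–5 we assume $\lambda_1\ge0$.*

1. *If $\lambda_1<0$, then $H(t)=\{0\}$ for large $t$.*

2. *If $\Xi\neq0$, then $x/|x|\to e$ for nonzero hot spots.*

3. *If $\Pi=\emptyset$, then $|x|\to\infty$, and one of three cases occurs.*
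   - *(a) $A>0$. Then $|x|\sim\sqrt{2At}$.*
   - *(b) $N=2$ and $U\sim c_*\log r$. Then $|x|\sim2\sqrt{t/\log t}$.*
   - *(c) $U\to c_*$. Then $tU'(|x|)/(c_*|x|)\to1/2$.*

4. *If $\Pi\ne\emptyset$, then $A\le0$ and the hot spots stay bounded. If $A<0$, then $|x|\to\min\Pi$. If $A=0$, every accumulation point of $|x|$ lies in $\Pi$ and maximizes $S$ on $\Pi$.*

5. *For large $t$, $H(t)$ is a single point moving along a $C^1$ curve in each of the following cases.*
   - *(i) $\Xi\ne0$, and 3(a) or 3(b) holds.*
   - *(ii) $\Xi\ne0$, 3(c) holds, and $rU''\le\alpha U'$ for large $r$, with a constant $\alpha<1$.*
   - *(iii) $\Xi\ne0$, $|x|\to r_*\in(0,\infty)$, and $U''\le0$ near $r_*$. If $A=0$, assume also that $U''(r_*)<0$ or $S''(r_*)<0$.*
   - *(iv) $x\to0$, $V$ is Hölder continuous up to $r=0$, and $\nabla^2[U(|x|)]\le0$ near the origin.*

### Previous results

Chavel and Karp [CK] treated $V=0$. Ishige and Kabeya [IK1–IK4] treated subcritical operators under additional regularity and sign conditions. The general classification is due to Ishige, Kabeya and Mukai [IKM, Theorems 2.1 and 3.1–3.7], for $\varphi\in L^2(e^{|x|^2/4}\mathrm dx)$. Later work on cones [Hat] and on the exact Hardy potential [O] uses explicit heat kernels, which are not available under (V).

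The proof in [IKM] is the only one I know in this generality. It rests on three substantial inputs:

- the Gaussian heat kernel bound of [IKO];
- the asymptotic theory of [IM], which uses similarity variables, spectral analysis, barriers and regularity theory for $A_2$ weights, and treats the logarithmic case separately;
- the arguments of [IK1], [IK3] and [IK2], to which the three cases of part 3 and their uniqueness statements are referred.

### What is new

The proof below uses none of these inputs. The only global estimate it needs follows from a first-order differential inequality (Lemma 2). The subcritical, critical and logarithmic cases then share one expansion (Proposition 5). One Hessian computation gives 5(i)–(iii). The Gaussian weight on the data is replaced by a polynomial one.

Theorem 1 contains all of [IKM, Theorems 2.1 and 3.1–3.7], with three corrections to the arXiv text.

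- Theorem 3.2 there reads $t^{-1}(\log t)|x|\to2$. A square root is missing; see 3(b).
- In Theorem 3.6, $x_*=|x_*|\Xi$ should read $x_*=|x_*|\Xi/|\Xi|$.
- Theorem 3.3 asserts 5(ii) with no condition on $U''$. **That assertion is false.** Section 5 gives a counterexample, and shows that our condition holds for all the potentials of [IKM, Corollaries 3.1 and 3.2].

The use of spherical harmonics, of $U_k$ and $F$, and of the flux identity (2.2) comes from the papers above. I also use three classical devices: Nash's duality argument, the rescaling method associated with Kamin and Vázquez, and P.-L. Lions's packing argument for radial functions.

### Standard tools

Besides the spectral theorem, we use the following facts.

**(T1)** [Har, Ch. XI, §9]. Let $b$ be continuous and decay exponentially as $s\to\infty$. If $\nu>0$, the equation $y''=(\nu^2+b)y$ has solutions with $y_\pm\sim e^{\pm\nu s}$ and $y_\pm'/y_\pm\to\pm\nu$. If $\nu=0$, it has solutions with $y_1\to1$, $sy_1'\to0$ and $y_2\sim s$, $y_2'\to1$.

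**(T2)** [D, §1.3], [K]. The semigroup of a Dirichlet form preserves positivity and contracts $L^1$. By Trotter's formula, adding a potential $W\ge0$ to its nonnegative generator $B$ gives $|e^{-t(B+W)}f|\le e^{-tB}|f|$.

**(T3)** [LSU, Chs. III–IV]. Let $w_t=\Delta w-Vw$ in $B(x,\rho)\times(t-\rho^2,t]$, and let $\langle w\rangle$ be the root mean square of $w$ there. If $\rho^2|V|\le C_0$, then $|w(x,t)|\le C\langle w\rangle$. If also $\rho^{2+\gamma}[V]_{C^\gamma}\le C_0$, with $0<\gamma<1$, the same bound holds for $\rho|\nabla w|$, $\rho^2|\nabla^2w|$ and $\rho^{2+\gamma}[\nabla^2w]_{C^\gamma}$ on $B(x,\rho/2)$ at time $t$. Here $C=C(N,C_0,\gamma)$.

## 2. Diffusion on the half-line

Let $m\in C^1(0,\infty)$ be positive, with $m=O(r)$ at $0$. Assume that $\beta=(rm)'/m$ has finite positive limits at $0$ and $\infty$, and put $d=\beta(\infty)$. Define
$$
\mu(r)=\int_0^rm,\qquad F(r)=\int_0^r\frac\mu m,\qquad Z(t)=2^d\,\Gamma\big(\tfrac d2+1\big)\,\mu(\sqrt t).
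$$
By l'Hôpital's rule, $F'/r$ tends to the limit of $1/\beta$ at each end. So does $F''=1-(\beta-1)F'/r$. In particular $F'\asymp r$ on $(0,\infty)$.

Since $r\mu'/\mu=r/F'$ is bounded and tends to $d$, the function $\mu$ is doubling. Moreover, $\mu(\xi r)/\mu(r)\to\xi^d$ and $\mu(r)=r^{d+o(1)}$ as $r\to\infty$.

Treating bounded and large $r$ separately, we also get, uniformly for $0<r\le K\sqrt t$ as $t\to\infty$,
$$
\frac dt\,rF'=\frac{r^2}t+o(1),\qquad \frac dt\,r^2F''=\frac{r^2}t+o(1).\tag{2.1}
$$

Norms in this section refer to the measure $\mathrm d\mu=m\,\mathrm dr$. Close the form $\int g'^2\,\mathrm d\mu$ from $C_c^1(0,\infty)$. Let $Dg=m^{-1}(mg')'$ be the associated nonpositive operator, and put $P_t=e^{tD}$.

Since $m=O(r)$, the cut-off that rises from $0$ to $1$ on $[a^2,a]$, linearly in $\log r$, has energy $O(1/|\log a|)$ as $a\to0$. Hence the form domain contains Gaussians and all compactly supported Lipschitz functions on $[0,\infty)$. Testing with approximations of $1_{[0,r]}$ gives
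$$
m(r)g'(r)=\int_0^rDg\,\mathrm d\mu\qquad(g\in\operatorname{dom}D).\tag{2.2}
$$

**Lemma 2.** *For all $r,t>0$,*
$$
|P_tf(r)|\le C\,(1+r^2/t)\,Z(t)^{-1/2}\|f\|_2 .
$$

*Proof.* Write $\overline g(r)=\mu(r)^{-1}\int_0^r|g|\,\mathrm d\mu$. By Fubini's theorem and (2.2),
$$
\big|\,|g(r)|-\overline g(r)\big|\le\frac1{\mu(r)}\int_0^r|g'(s)|\,\mu(s)\,\mathrm ds\le F(r)\,\overline{Dg}(r).\tag{2.3}
$$
Since $\overline g\,'=(|g|-\overline g)/F'$, there is a constant $c$ such that
$$
|\overline g\,'(r)|\le c\,r\,\overline{Dg}(r).
$$
Put $y_j=\overline{D^jP_tf}$ and $\rho=\sqrt{t/c}$. Then
$$
y_j(r)\le y_j(\rho)+\int_r^\rho cs\,y_{j+1}(s)\,\mathrm ds\quad(r\le\rho),\qquad y_j(r)\le\frac{j!}{t^{j}}\,\frac{\|f\|_2}{\mu(r)^{1/2}}\quad(r>0).
$$
The second bound follows from Cauchy–Schwarz and the spectral theorem. Iterating the first bound $n$ times gives
$$
y_0(r)\le\sum_{j<n}\frac{(t/2)^j}{j!}y_j(\rho)+\frac{(t/2)^n}{n!}\max_{[r,\rho]}y_n\le\big(2\mu(\rho)^{-1/2}+2^{-n}\mu(r)^{-1/2}\big)\|f\|_2 .
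$$
Letting $n\to\infty$ gives $y_0(r)\le2\mu(\rho)^{-1/2}\|f\|_2$ for $r\le\rho$. For $r\ge\rho$ this bound is immediate. Thus $y_0\le CZ^{-1/2}\|f\|_2$ everywhere.

Applying this to $DP_tf=P_{t/2}(DP_{t/2}f)$ gives $y_1\le Ct^{-1}Z^{-1/2}\|f\|_2$. Now use (2.3). ∎

**Proposition 3.** *Let $\int f^2(1+r)^q\,\mathrm d\mu<\infty$ for some $q>d$. Put $v=P_tf$, $I=\int f\,\mathrm d\mu$ and $G=e^{-r^2/4t}$. Then $\|v(t)\|_2=O(Z^{-1/2})$ as $t\to\infty$. For every $K$, uniformly for $0<r\le K\sqrt t$,*
$$
\begin{aligned}
Zv&=IG+o(1),\\
tZv_r&=-\tfrac d2\,IF'G+o(r),\\
tZv_{rr}&=I\big(\tfrac{r^2}{4t}-\tfrac d2F''\big)G+o(1).
\end{aligned}\tag{2.4}
$$

*Proof. Step 1: compactness.* By Cauchy–Schwarz, $f\in L^1$. Lemma 2 and duality give
$$
\|P_t(f1_{r\le\sqrt t})\|_2\le CZ^{-1/2}\|f\|_1 .
$$
Also $\|f1_{r>\sqrt t}\|_2=O(t^{-q/4})=O(Z^{-1/2})$. This proves the $L^2$ bound.

Apply Lemma 2 to $\partial_t^jv=P_{t/3}D^jP_{t/3}v(t/3)$, and then use (2.2). For large $t$ and $r\le K\sqrt t$ we obtain
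$$
|\partial_t^jv|\le \frac{C_{j,K}}{t^{j}Z},\qquad|\partial_r\partial_t^jv|\le \frac{C_{j,K}\,r}{t^{j+1}Z}.
$$
Set $v_T(\xi,\tau)=Z(T)\,v(\sqrt T\xi,T\tau)$. By Arzelà–Ascoli, every sequence $T\to\infty$ has a subsequence along which $v_T\to w$ and $\partial_\tau v_T\to\partial_\tau w$, locally uniformly on $[0,\infty)\times(0,\infty)$.

*Step 2: the limit.* The function $h_s(r)=s^{-d/2}e^{-r^2/4s}$ satisfies
$$
(D-\partial_s)h_s=\frac{d-\beta}{2s}\,h_s .
$$
Fix $\sigma,\tau>0$ and consider
$$
Y_T(s)=T^{d/2}\int v(r,Ts)\,h_{T(\sigma+\tau-s)}(r)\,\mathrm d\mu,\qquad0\le s\le\tau .
$$
For every $R$,
$$
|Y_T'(s)|\le C_\sigma\int|v(r,Ts)|\,|\beta-d|\,\mathrm d\mu\le C_\sigma'\Big(\mu(R)^{1/2}\|v(Ts)\|_2+\|f\|_1\sup_{r>R}|\beta-d|\Big).
$$
So $Y_T'\to0$ boundedly on $(0,\tau]$. Therefore
$$
\lim Y_T(\tau)=\lim Y_T(0)=I(\sigma+\tau)^{-d/2}.
$$

On the other hand, $Y_T(\tau)=\int v_T(\cdot,\tau)h_\sigma\,\mathrm d\nu_T$, where $\nu_T$ has distribution function $\mu(\sqrt T\xi)/Z(T)$. These distribution functions converge to $\nu(\xi)=\xi^d/(2^d\Gamma(\frac d2+1))$. The bound $\int|v_T|\,\mathrm d\nu_T\le\|f\|_1$ controls the tails and shows that $w(\cdot,\tau)\in L^1(\mathrm d\nu)$. Hence
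$$
\int w(\cdot,\tau)\,h_\sigma\,\mathrm d\nu=I(\sigma+\tau)^{-d/2}=\int Ih_\tau h_\sigma\,\mathrm d\nu\qquad\text{for all }\sigma>0 .
$$
The Laplace transform in $\xi^2$ is injective, so $w=Ih_\tau$. Taking $\tau=1$ gives the first line of (2.4), together with
$$
tZv_t=I\big(\tfrac{r^2}{4t}-\tfrac d2\big)G+o(1).
$$

*Step 3: space derivatives.* By (2.1), the last expression equals $-\frac d2I\,m^{-1}(\mu G)_r+o(1)$. Inserting it into (2.2) gives the second line of (2.4). The third follows from $v_{rr}=v_t-(m'/m)v_r$ and $(m'/m)F'=1-F''$. ∎

## 3. One expansion for all cases

### The functions $U_k$

Apply (T1) to $y=r^{N/2-1}U_k$ with $s=\pm\log r$. This gives the existence of $U_k$ and the form of its asymptotics. It also shows that $rU_k'/U_k$ tends to $A^+(\lambda_1+\omega_k)$ at $0$ and to one of $A^\pm(\lambda_2+\omega_k)$ at $\infty$. In case 3(b) it gives $rU'\to c_*$.

The Wronskian $r^{N-1}(U_kU_{k+1}'-U_k'U_{k+1})$ is positive near $0$, and its derivative is $(\omega_{k+1}-\omega_k)r^{N-3}U_kU_{k+1}$. By induction, every $U_k$ is positive and $Q_k=U_{k+1}/U_k$ is increasing.

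For $k\ge1$ it follows that $A_k\ge A>A^-(\lambda_2+\omega_k)$, so $A_k=A^+(\lambda_2+\omega_k)$. Thus $Q_k$ increases from $0$ to $\infty$. By the differential equations, $r|Q_k'|+r^2|Q_k''|\le CQ_k$.

The weights $m_k=r^{N-1}U_k^2$ satisfy the hypotheses of Section 2, with $d_k=N+2A_k$. Write $Z_k$ and $P_t^k$ for the corresponding objects. From now on $d$ and $F$ refer to $k=0$. Since $Z_k\asymp t^{N/2}U_k(\sqrt t)^2$,
$$
\frac{Z_k}{Z_{k+1}}\asymp\frac1{Q_k(\sqrt t)^{2}},\qquad\sup_{r\le K\sqrt t}\frac{U_{k+1}/Z_{k+1}}{U_k/Z_k}\le\frac{C_K}{Q_k(\sqrt t)}\to0.\tag{3.1}
$$
Put
$$
Q=Q_0,\qquad\varepsilon(t)=\frac{NZ_0(t)}{MZ_1(t)},\qquad\eta=\varepsilon(t)Q(r).
$$
Then $\eta\to0$ uniformly for $r\le K\sqrt t$.

The polynomial $p(a)=a(a+N-2)$ increases on $[1-N/2,\infty)$, which contains $A_1$ and $A+1$. Moreover $p(A_1)-p(A+1)=-2A$. So $A_1>A+1$ if $A<0$, and $A_1=1$ if $A=0$. The definition of $Z_k$ now gives
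$$
t\varepsilon(t)\to\kappa:=\begin{cases}0&\text{if }A<0,\\ c_*^2/(2Mc_1^2)&\text{if }U\to c_*.\end{cases}\tag{3.2}
$$

### Decomposition of $u$

Write $u=u_0+u_1+u_2$ for the projections onto spherical harmonics of degree $0$, degree $1$ and degree at least $2$. Each of them solves the equation. On degree $k$, $L$ acts as the Friedrichs operator
$$
L_k=-\partial_r^2-\frac{N-1}r\partial_r+V+\frac{\omega_k}{r^2},\qquad\text{and}\qquad e^{-tL_k}\phi=U_kP^k_t(\phi/U_k).
$$
Hence $u_0=Uv$ and $u_1=U_1\,\theta\cdot\mathbf v$, where Proposition 3 applies to $v$ and to the components of $\mathbf v$. Their masses $I$ are $M/|\mathbb S^{N-1}|$ and $N\Xi/|\mathbb S^{N-1}|$.

All higher degrees can be handled together. By (T2), $|e^{-tL_k}\phi|\le e^{-tL_2}|\phi|$ for $k\ge2$. Parseval's identity and Minkowski's inequality for the positive operator $e^{-tL_2}$ give
$$
\|u_2(r\,\cdot,t)\|_{L^2(\mathbb S^{N-1})}\le(e^{-tL_2}\psi)(r),\qquad\psi(r)=\|\varphi(r\,\cdot)\|_{L^2(\mathbb S^{N-1})}.
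$$
Apply Proposition 3 to the right side. Then apply (T3) with $\rho=r/(2K)$, where $K\ge1$. On that cylinder $U_2$ and $Z_2$ vary by bounded factors. Together with Proposition 3 for $k=0,1$, this gives, for large $t$,
$$
\|u_k(t)\|_{L^2(\mathbb R^N)}\le CZ_k^{-1/2},\qquad|u_k|\le C_K\frac{U_k}{Z_k}\quad(0<r\le K\sqrt t),\qquad k=0,1,2.\tag{3.3}
$$
For each fixed $r_0>0$, $r^3V'$ is bounded on $[r_0/2,\infty)$. So (T3) also gives
$$
r|\nabla u_2|+r^2|\nabla^2u_2|\le C_{K,r_0}\frac{U_2}{Z_2}\qquad(r_0\le r\le K\sqrt t).\tag{3.4}
$$

**Lemma 4.** *There is $K$ such that, for large $t$, $H(t)$ is a nonempty compact subset of $\{|x|<K\sqrt t\}$. If $\lambda_1<0$, then $H(t)=\{0\}$.*

*Proof.* By (2.4), (3.1) and (3.3), on the sphere $|x|=\sqrt t$ we have
$$
u\ge cU(\sqrt t)/Z_0\ge c'\,t^{-N/4}Z_0^{-1/2}.
$$
Let $K$ be a positive integer and $|x|\ge K\sqrt t$. The ball $B=B(x,\sqrt t/2)$ has $K$ disjoint rotated copies. Since $u_0$ is radial, $\|u_0\|_{L^2(B)}\le K^{-1/2}\|u_0\|_2$. Also $\|u_1+u_2\|_2=o(Z_0^{-1/2})$. By (T3),
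$$
|u(x,t)|\le C\big(K^{-1/2}+o(1)\big)\,t^{-N/4}Z_0^{-1/2},
$$
with $C$ independent of $K$. Choose $K$ with $CK^{-1/2}<c'/2$.

Finally, (3.3) gives $u(x,t)/U(r)\to v(0,t)>0$ as $x\to0$. If $\lambda_1\ge0$, then $u(\cdot,t)$ is therefore continuous on $\mathbb R^N$ and attains its maximum. If $\lambda_1<0$, it equals $+\infty$ at the origin and is finite elsewhere. ∎

Fix this $K$. We write $g=o_2(1)$ if, as $t\to\infty$,

- $g\to0$ uniformly on $0<r\le K\sqrt t$, and
- $r|\nabla g|+r^2|\nabla^2g|\to0$ uniformly on $r_0\le r\le K\sqrt t$, for each fixed $r_0>0$.

**Proposition 5.** *For large $t$ and $0<r\le K\sqrt t$ we have $u>0$ and*
$$
\boxed{\ \log\frac{u(x,t)}{v(0,t)}=\log U(r)-\frac d{2t}F(r)+E(r,t)+\eta\,\big(\Xi\cdot\theta+o_2(1)\big),\ }\tag{3.5}
$$
*where $E$ is radial and $\partial_r^jE=o(r^{2-j}/t)$ uniformly, for $j=0,1,2$.*

*Proof.* Since $M>0$ and $G\ge e^{-K^2/4}$, formulas (2.4) and (2.1) give
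$$
(\log v)_r=-\frac d{2t}F'+o(r/t),\qquad(\log v)_{rr}=-\frac d{2t}F''+o(1/t).
$$
Integrating from $0$ gives $\log v=\log v(0,t)-\frac d{2t}F+E$, with $E$ as stated.

The same formulas, with (3.1), (3.3) and (3.4), give
$$
\frac{Z_0u_0}U=\frac{M}{|\mathbb S^{N-1}|}G+o_2(1),\qquad\frac{Z_1(u_1+u_2)}{U_1}=\frac{N\,\Xi\cdot\theta}{|\mathbb S^{N-1}|}G+o_2(1).
$$
So $y=(u_1+u_2)/u_0$ equals $\eta(\Xi\cdot\theta+o_2(1))$. Since $\eta=o_2(1)$, we have $\log(1+y)=y(1+o_2(1))$. Now use $u=Uv(1+y)$. ∎

If $\lambda_1=0$, then (3.5) extends to $x=0$ by continuity, with $\eta=0$ there.

## 4. Proof of Theorem 1

Part 1 is contained in Lemma 4. Let $\lambda_1\ge0$, so that $U$ is continuous on $[0,\infty)$, and let $x=r\theta\in H(t)$. Comparing $x$ with an arbitrary fixed point in (3.5) gives
$$
U(r)\to\sup U.\tag{4.1}
$$

**Part 2.** Compare $x$ with $re$ in (3.5). The radial terms cancel, leaving $\Xi\cdot\theta\ge|\Xi|-o(1)$. Hence $\theta\to e$.

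**Part 3.** If $A<0$, then $U$ tends to $0$ at infinity and $\Pi\neq\emptyset$. So the three cases are exhaustive. By (4.1), $r\to\infty$. The condition $\partial_r\log u=0$ then reads
$$
\frac{rU'}U=\frac{r^2}{2t}\big(1+o(1)\big)+O(\eta).
$$

- (a) Since $\eta\to0$, we get $r^2/2t\to A$.
- (b) Here $rU'/U\sim1/\log r$. By (3.1), $\eta\asymp r(\log t)^2/(t\log r)$, which is $o(1/\log r)$ because $r\le K\sqrt t$. So $r^2\log r\sim2t$, and therefore $r^2\sim4t/\log t$.
- (c) By (3.2), $\eta=O(r/t)=o(r^2/t)$. So $U'(r)/c_*\sim r/2t$.

**Part 4.** Now $U$ is bounded, so either $A<0$ or $U\to c_*$. With $\kappa$ as in (3.2), put
$$
\Psi=-\frac d2F+\kappa|\Xi|Q=\begin{cases}-\frac d2F&\text{if }A<0,\\[2pt] \dfrac{c_*^2}{2M}\,\dfrac SU&\text{if }A=0.\end{cases}\tag{4.2}
$$
Fix $s\in\Pi$ and compare $x$ with $se$ in (3.5). Using $U(r)\le U(s)$ and multiplying by $t$, we get
$$
\Psi(r)+o\big(r^2+Q(r)\big)\ge\Psi(s)-o(1).\tag{4.3}
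$$
If $A<0$, then $r$ is bounded by (4.1). If $A=0$, it is bounded by (4.3), because $F\asymp r^2$ and $Q=O(r)$ at infinity.

By (4.1) and (4.3), every accumulation point of $r$ lies in $\Pi$ and maximizes $\Psi$ there. This proves part 4, since $F$ is strictly increasing and $U$ is constant on $\Pi$.

**Part 5.** We show that, for large $t$, $H(t)$ lies in a set that is convex in suitable coordinates, and on which $\log u$ or $u$ has negative definite Hessian.

This suffices. Indeed, $H(t)$ is then a single nondegenerate maximum $x(t)$. A unique, locally bounded maximizer of a jointly continuous function depends continuously on $t$. By (T3) applied to $u$ and its time derivatives, $\nabla u$ is $C^1$ in $(x,t)$ near $(x(t),t)$. The implicit function theorem then shows that $x(t)$ is $C^1$.

*Cases (i)–(iii).* Use coordinates $(r,z)$, where $z\perp e$ and $\theta=\sqrt{1-|z|^2}\,e+z$. Let $J_t$ be the smallest closed interval containing the radii of all hot spots. Let $B_t$ be the smallest closed ball about $z=0$ containing their $z$-coordinates. By part 2, $B_t$ shrinks to $\{0\}$.

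The bounds on $\eta$ and the asymptotics of $r$ in part 3 give $\eta=o(r^2/t)$ on $J_t$ in cases (i) and (ii). In case (iii), (3.2) gives $\eta=O(r^2/t)$ on $J_t$. Differentiating (3.5), we find on $J_t\times B_t$ that
$$
\nabla_z^2\log u=-\eta\big(|\Xi|\,\mathrm{Id}+o(1)\big),\qquad r\partial_r\nabla_z\log u=o(\eta),
$$
$$
t\,\partial_r^2\log u=t(\log U)''+o(1)+\begin{cases}-\frac12&\text{in (i) and (ii)},\\ \Psi''(r_*)&\text{in (iii)}.\end{cases}\tag{4.4}
$$
It is enough to bound (4.4) above by a negative constant. For then $r^2\partial_r^2\log u\le-c\eta$, so the mixed derivatives are negligible and the Hessian is negative definite.

(i) In case 3(a), the equation for $U$ gives $r^2(\log U)''\to-A<0$. In case 3(b), $r^2U''=r^2VU-rU'\to-c_*$. In both cases $(\log U)''\le0$ on $J_t$.

(ii) The function $r^{-\alpha}U'$ is eventually nonincreasing. It is positive at the radii of hot spots, which tend to infinity. So $U'/r$ is eventually positive and decreasing. The relation $tU'/(c_*r)\to1/2$ holds at both ends of $J_t$, and hence throughout $J_t$. Thus
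$$
t(\log U)''\le\frac{\alpha tU'}{rU}\to\frac\alpha2<\frac12 .
$$

(iii) If $U''(r_*)<0$, then (4.4) tends to $-\infty$. Otherwise $U'(r_*)=U''(r_*)=0$. Since $(\log U)''\le0$ near $r_*$, we only need $\Psi''(r_*)<0$. For $A=0$ this follows from (4.2) and $S''(r_*)<0$. For $A<0$, the inequality $U\le U(r_*)$ gives $F'(r_*)\le r_*/N$. Hence
$$
F''(r_*)=1-\frac{N-1}{r_*}F'(r_*)\ge\frac1N>0 .
$$

*Case (iv).* Now $V$ is bounded and $U(0)=1$. The form domain of $L$ is $H^1(\mathbb R^N)$, so each $u_k$ solves the equation across the origin. Apply (T3) on the unit ball, using (3.3). Since $u_1$ is odd, $\nabla^2u_1(0,t)=0$. Since $tZ_0/Z_1$ is bounded by (3.2), we obtain
$$
tZ_0\,|\nabla^2(u_1+u_2)|\le C\,tZ_0\Big(\frac{|x|^\gamma}{Z_1}+\frac1{Z_2}\Big)\le C|x|^\gamma+o(1).
$$

It remains to consider $u_0=Uv$ as $x\to0$ and $t\to\infty$. We have $v\nabla^2U\le0$ and $tZ_0U'v_r=O(r|U'|)\to0$. The eigenvalues of $\nabla^2v$ are $v_{rr}$ and $v_r/r$. Both $F''$ and $F'/r$ tend to $1/N$ at $0$, so (2.4) gives
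$$
tZ_0\nabla^2v\to-\frac{d}{2N}\,\frac{M}{|\mathbb S^{N-1}|}\,\mathrm{Id}.
$$
Hence $\nabla^2u$ is negative definite on a fixed small ball about $0$ for large $t$. That ball eventually contains $H(t)$. ∎

## 5. More on case 3(c)

**Power-law potentials.** Suppose that 3(c) holds and $V\sim br^{-p}$ at infinity, with $b\ne0$ and $p>2$. Put
$$
W(r)=r^{N-1}U'(r)=\int_0^rs^{N-1}VU\,\mathrm ds .
$$
This function is eventually strictly monotone. It is eventually positive, because $\Pi=\emptyset$.

By l'Hôpital's rule, $rW'/W$ tends to $0$ if $W$ has a finite nonzero limit, and to $N-p$ otherwise. So $rU''/U'$ tends to $1-N$ or $1-p$. Therefore **the condition on $U$ in 5(ii) holds with $\alpha=0$.**

Part 3(c) reads $|x|^N\sim2tW(|x|)/c_*$, which gives
$$
\begin{aligned}
|x|^p&\sim\frac{2bt}{N-p}&&\text{if }p<N,\text{ or if }p>N\text{ and }W(\infty)=0,\\
|x|^N&\sim\frac{2b\,t\log t}N&&\text{if }p=N,\\
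|x|^N&\sim\frac{2W(\infty)\,t}{c_*}&&\text{if }p>N\text{ and }W(\infty)>0 .
\end{aligned}
$$
These are Corollaries 3.1 and 3.2 of [IKM]. The formulas printed there for the first two lines contain an extra factor $1/c_*$. It cancels because $VU\sim c_*br^{-p}$.

**Part 5(ii) fails without a condition on $U$.** Choose a smooth function $U$ with $0<U<2$, equal to $1$ near $0$, and such that
$$
U(r)=2-\frac{2+\sin(3\log r)}r\qquad\text{for large }r.
$$
Put $V=\Delta U/U$. Then $V$ vanishes near $0$, $V=O(r^{-3})$ and $V'=O(r^{-4})$. So (V) holds with $\lambda_1=\lambda_2=0$. Moreover $A=0$, $c_*=2$ and $\Pi=\emptyset$. Thus $V$ satisfies all the hypotheses of [IKM, Theorem 3.3].

Take any $\varphi\in C_c^\infty(\mathbb R^N)$ with $M>0$ and $\Xi\ne0$. By 3(c), the hot spots tend to infinity and satisfy $U'(|x|)>0$ for large $t$. However,
$$
r^2U'(r)=2+\sin(3\log r)-3\cos(3\log r)
$$
equals $-1$ at $r=\exp(2\pi j/3)$ for every large integer $j$. The hot spots must jump over infinitely many of these spheres, so they cannot follow a continuous curve.
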